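# Single-Feed Oscillations and Multiple Steady States in Ideal Distillation Columns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the standard equilibrium-stage model of a distillation column, with constant relative volatilities and constant molar overflow. For two components, a classical theorem of Rosenbrock gives a unique, globally attracting steady state. We show that, for more components, the behavior depends on how the column is fed. Our main result concerns the conventional column, which has one feed, two products, and no side streams or side heat exchangers. We prove that, with six components, such a column can have an unstable steady state and periodic solutions. Both of its sections are needed for this: a column fed at one end is globally asymptotically stable for any number of components. Finally, we prove that, with several feeds, six stages suffice to produce arbitrarily many steady states.

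## 1. Introduction

A distillation column is a chain of stages that exchange liquid and vapor in opposite directions. Its design and control rest on steady-state calculations, which presuppose that the column settles at the computed state. Whether it must do so is a long-standing question, even for the simplest model.

We consider $c$ components with distinct relative volatilities $\alpha_i>0$, and $N\ge2$ stages numbered from the top. The liquid composition $x_j$ on stage $j$ lies in the unit simplex of $\mathbb R^c$ and obeys

$$M_j\dot x_j=L_{j-1}x_{j-1}+V_{j+1}y(x_{j+1})-L_jx_j-V_jy(x_j)+f_j,\qquad y_i(x)=\frac{\alpha_ix_i}{\alpha^\top x}. \tag{1}$$

The holdups $M_j$ and the flows $L_j,V_j$ are positive constants, and $L_0=V_{N+1}=0$. The feeds $f_j\in\mathbb R^c_+$ satisfy $\mathbf 1^\top f_j=L_j+V_j-L_{j-1}-V_{j+1}$. The product rates are $D=V_1$ and $B=L_N$. The product of the simplices is forward invariant, so a steady state exists by Brouwer's theorem.

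We call (1) an *ideal column* if it has constant molar overflow, that is, if $L_j-L_{j-1}=q_j\mathbf 1^\top f_j$ with $q_j\in[0,1]$ for $1<j<N$. An ideal column is *conventional* if only one stage $n$ is fed and $f_n$ has positive entries.

For $c=2$, system (1) is order preserving and does not expand a weighted $\ell_1$ distance. Rosenbrock [10] proved that binary columns have a unique, globally asymptotically stable steady state. Doherty and Perkins [4] proved uniqueness and stability for binary columns and for single multicomponent stages. Rouchon and Creff [11] showed that a single adiabatic stage is a gradient system.

Published examples of other behavior rely on effects that are absent from (1). Jacobsen and Skogestad [7, 8] obtain multiplicity and instability from energy balances or from flows specified in mass units. Multiple steady states [2] and limit cycles [9] also occur for azeotropic mixtures. We refer to [12] for a survey. Ydstie and Fahrenkopf [14], who treat columns under feedback control, point out the lack of a general stability analysis for multicomponent columns. To our knowledge, the published literature does not decide whether Rosenbrock's theorem extends to (1), even for conventional columns.

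This paper makes three contributions.

1. We prove that the theorem does extend to conventional columns fed on an end stage (Theorem 1).
2. We prove that it fails for conventional columns fed on an interior stage, which can be unstable and can oscillate (Theorem 2). This is our main result.
3. We prove that ideal columns with six stages and several feeds can have arbitrarily many steady states (Theorem 3).

The difficulty in Theorem 2 is the rigidity of the conventional column. Its flows change only once, its composition profile cannot be shaped by side streams, and each of its two sections is dissipative. The last fact follows from a change of variables due to Underwood [13]; see also Acrivos and Amundson [1]. However, the two sections dissipate different quadratic forms. We exploit this mismatch near minimum reflux, where trace components can accumulate in either section.

Section 2 establishes the structure of a single section. Sections 3, 4 and 5 prove the three theorems, and Section 6 lists some open questions. The asymptotic computation behind Theorem 2 is in the Appendix.

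**Notation.** The all-one vector is $\mathbf 1$. Quotients, logarithms and inequalities of vectors are entrywise. For a probability vector $p$, we put $C_p=\operatorname{diag}(p)-pp^\top$. Jacobians act on perturbations whose entries sum to zero on each stage. We write $A$ for the Jacobian of the right-hand side of (1), and $M$ for the operator that multiplies stage $j$ by $M_j$.

## 2. Structural properties of column sections

In this section, we fix a conventional column and a steady state $x^*$. All entries of $x^*$ are positive, since by (1) a zero entry would propagate to the feed stage.

Stages $1,\dots,n$ form the *rectifying section* and stages $n,\dots,N$ the *stripping section*. In a section with at least two stages, the flows $L=L_j$ and $V=V_{j+1}$ between consecutive stages are constant. So is the net upward flux
$$d=Vy(x^*_{j+1})-Lx^*_j .$$
It equals $Dy(x_1^*)>0$ in the rectifying section and $-Bx_N^*<0$ in the stripping section.

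### 2.1. Underwood coordinates

The following is a form of Underwood's transformation [13].

**Lemma 1.** *For each section there are a vector $\zeta>0$ and an invertible matrix $T$ with $\mathbf 1^\top T=\mathbf 1^\top$ such that, for every composition $x$ and $X=Tx$,*
$$L\,\alpha^\top x=V\zeta^\top X,\qquad T\big(Vy(x)-d\big)=L\,Y(X),\qquad\text{where } Y_k(X)=\frac{\zeta_kX_k}{\zeta^\top X}. \tag{2}$$
*Moreover, $X_j^*=Tx_j^*$ is positive on every stage of the section, and $X_j^*=Y(X^*_{j+1})$.*

**Proof.** Put $g_x(t)=\sum_i\alpha_ix_i/(\alpha_i-t)$ and $R=V-g_d$. The function $R$ is strictly monotone between its poles, with $R(0)=L$ and $R(\infty)=V$. It therefore has $c$ simple positive zeros $\zeta_k$. Define
$$\gamma_k=-\frac{L}{\zeta_kR'(\zeta_k)},\qquad (Tx)_k=\gamma_k\,g_x(\zeta_k).$$
Partial fractions give
$$\frac{L\,g_x(t)}{R(t)}=\sum_k\frac{\zeta_kX_k}{\zeta_k-t},$$
so $T$ is injective. Setting $t=0$ gives $\mathbf 1^\top X=\mathbf 1^\top x$, and letting $t\to\infty$ gives the first identity in (2). The second follows from $g_{y(x)}(t)=1+tg_x(t)/\alpha^\top x$ and $g_d(\zeta_k)=V$. It implies $X_j^*=Y(X_{j+1}^*)$.

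In the rectifying section, $\gamma>0$ and $Y(X_1^*)=V\gamma/D>0$. In the stripping section, $\gamma<0$ and $X_N^*=-V\gamma/B>0$. Since $X$ and $Y(X)$ have the same signs, positivity propagates through the section. ∎

### 2.2. Linearization

For a perturbation $\hat X_j$, put $\xi_j=\hat X_j/X_j^*$, so that $X_j^{*\top}\xi_j=0$. Whenever $X_j^*=Y(X_{j+1}^*)$, the upward flux $L(Y(X_{j+1})-X_j)$ has linearization
$$L\,C_{X_j^*}(\xi_{j+1}-\xi_j). \tag{3}$$

For $1<n<N$, write $A=A^++A^-$. Here $A^+$ accounts for the exchanges within the rectifying section and for its product stream, and $A^-$ does the same for the stripping section.

**Lemma 2.** *On its own section, each of $A^\pm$ is self-adjoint and negative definite for the inner product $\sum_{j,k}X_{jk}^*\xi_{jk}\xi'_{jk}$.*

**Proof.** By (3) and summation by parts, the bilinear form of $A^\pm$ is
$$-L\sum_j(\xi'_{j+1}-\xi'_j)^\top C_{X_j^*}(\xi_{j+1}-\xi_j)-E^\pm ,$$
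where $E^+=(DL/V)\,\xi_1'^\top C_{Y(X_1^*)}\xi_1$ and $E^-=B\,\xi_N'^\top C_{X_N^*}\xi_N$. This form is symmetric and nonpositive. It vanishes at $\xi'=\xi$ only if each $\xi_j$ is a multiple of $\mathbf 1$, and hence zero. ∎

## 3. Global stability of columns fed at one end

When the feed enters an end stage, one system of Underwood coordinates covers the whole column. Relative entropy in these coordinates is then a Lyapunov function.

**Theorem 1.** *A conventional column with $n\in\{1,N\}$ has a globally asymptotically stable steady state, for every number of components and all holdups.*

**Proof.** Fix a steady state, and put $Y_j=Y(X_j)$ and $D'=DL/V$. By Lemma 1, system (1) becomes $M_j\dot X_j=J_j-J_{j-1}$, where
$$J_0=D'(Y_1-Y_1^*),\qquad J_j=L(Y_{j+1}-X_j)\quad(0<j<N),\qquad J_N=B(X_N^*-X_N).$$

The $X_j$ may initially have negative entries, so we first show that they become positive. Fix a trajectory and an index $k$. The vector $z=(M_jX_{jk})_j$ solves $\dot z=G(t)z+e$, where $e\ge0$ is constant and nonzero. The matrix $G(t)$ is bounded and tridiagonal. By (2), its entries next to the diagonal are bounded below by a positive constant. Its column sums are nonpositive, and the last one equals $-B/M_N$.

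Thus $G(t)\ge G_0$ for a fixed irreducible matrix $G_0$ with nonnegative off-diagonal entries. The transition matrices satisfy $\Phi(t+s,t)\ge e^{sG_0}>0$ for $s>0$. Nonnegative solutions of the homogeneous equation therefore lose a fixed fraction of their sum in each unit of time, and $\Phi(t,0)\to0$. It follows that
$$\liminf_{t\to\infty}z(t)\ge\int_0^1e^{sG_0}e\,ds>0 .$$

On positive states, let $\Psi=\sum_jM_jX_j^\top\log(X_j/X_j^*)$. We have $\mathbf 1^\top J_j=0$, and $\log(X_j/X_j^*)-\log(Y_j/Y_j^*)$ is a multiple of $\mathbf 1$. Summation by parts gives
$$\dot\Psi=-L\sum_{j<N}(Y_{j+1}-X_j)^\top\log\frac{Y_{j+1}}{X_j}-D'(Y_1-Y_1^*)^\top\log\frac{Y_1}{Y_1^*}-B(X_N-X_N^*)^\top\log\frac{X_N}{X_N^*}.$$
Away from $X^*$, we have $\Psi>0$ and $\dot\Psi<0$. Every trajectory eventually stays in a compact set of positive states, so the claim follows. ∎

## 4. Instability and oscillations in conventional columns

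In this section, we show that joining two stable sections at the feed stage can destroy stability.

**Theorem 2.** *There is a conventional column with six components, and a steady state $x^*$ of it, such that:*

*(i) for some positive holdups, $M^{-1}A$ has a non-real eigenvalue with positive real part, so that $x^*$ is unstable;*

*(ii) for some positive holdups, system (1) has a non-constant periodic solution.*

We first identify a limiting characteristic equation. We then construct the part of the column around the feed that produces it, and finally complete this part to a column.

### 4.1. The limiting characteristic equation

Let $\mathcal D$ be a closed disc centered at $\mathrm i\sqrt3$, of radius less than $1$, and let $\mathcal I=[h_1,h_2]\subset(0,\infty)$.

**Definition 1.** A function $\chi(\lambda,h)$, continuous on $\mathcal D\times\mathcal I$ and holomorphic in $\lambda$, *crosses* if:

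- it has no zero on $\partial\mathcal D\times\mathcal I$;
- $\chi(\cdot,h_1)$ has zeros in $\mathcal D$, all with positive real part;
- all zeros of $\chi(\cdot,h_2)$ in $\mathcal D$ have negative real part.

This property depends only on the zero set of $\chi$. By Rouché's theorem, it survives uniformly small perturbations.

**Lemma 3.** *For suitable $\mathcal D$ and $\mathcal I$, the following function crosses:*
$$\chi_0(\lambda,h)=2+\frac1{5h^2\lambda^2}+\frac1{4\lambda(\lambda+1)(\lambda+3)}. \tag{4}$$

**Proof.** Put $\kappa=1/(5h^2)$. The zeros of $\chi_0$ are those of $4(2\lambda^2+\kappa)(\lambda+1)(\lambda+3)+\lambda$. At $\kappa=95/16$, this polynomial equals
$$(\lambda^2+3)(8\lambda^2+32\lambda+95/4).$$
The root $\mathrm i\sqrt3$ is simple. Its derivative with respect to $\kappa$ is $8/(1/4-32\sqrt3\,\mathrm i)$, which has positive real part. ∎

We fix such $\mathcal D$ and $\mathcal I$.

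### 4.2. The reference profile

The construction uses three small parameters $\varepsilon,\eta,\delta>0$. Put
$$\beta=\varepsilon^2,\qquad (a_2,a_3,a_4,a_5)=\left(-\beta,\,0,\,\tfrac14,\,\tfrac12\right),\qquad \alpha=\left(\tfrac12,\,e^{\delta a_2},\dots,e^{\delta a_5},\,2\right).$$
Label the rectifying section by $\sigma=+$ and the stripping section by $\sigma=-$. Their flows are
$$L^+=1,\quad V^+=2e^{-\delta},\qquad L^-=2,\quad V^-=e^{\delta}.$$
The liquid fraction of the feed is then $q_n=\frac12+O(\delta)$.

In each section, we number the stages $i=0,1,\dots$ away from the feed. We write $*$ for the component that will dominate the product, and $\circ$ for the opposite extreme component. Thus $(*,\circ)=(6,1)$ for $\sigma=+$, and $(*,\circ)=(1,6)$ for $\sigma=-$. Put
$$\mathcal K=\{2,3,4,5,*\},\qquad b_k=\sigma a_k\quad(2\le k\le5),\qquad b_*=1 .$$
We omit $\sigma$ when the section is clear.

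We use an explicit version of the Underwood coordinates. Let $\zeta_*=\alpha_*L/V=e^{\sigma\delta}$. For $k\ne *$, let
$$\zeta_k=\alpha_k,\qquad w_k=\frac{1-\alpha_k/\zeta_*}{1-\alpha_k/\alpha_*}\in(0,1),\qquad X_k=\frac{x_k}{w_k},$$
and put $X_*=1-\sum_{k\neq*}X_k$. Substitution gives $L\alpha^\top x=V\zeta^\top X$. Hence, for compositions $x$ and $x'$,
$$Vy_k(x')-Lx_k=w_kL\big(Y_k(X')-X_k\big),\qquad k\ne *. \tag{5}$$

To specify the feed-stage composition, put
$$z_2=(1-\beta)\eta,\quad z_4=\tfrac34\eta,\quad z_5=\tfrac14\eta^2,\qquad \nu_k^\sigma=\frac{z_k}{1-\sigma a_k}\quad(2\le k\le5),\qquad \nu_*^\sigma=e^{-1/\eta}.$$
Let $P^\sigma=\sum_{k\in\mathcal K}\nu_k^\sigma$, and choose $z_3$ so that $P^++P^-=2$. Then $z_3\to1$ as $\eta\to0$. On the feed stage, take
$$x_1=w_1^+(1-\delta P^+),\qquad x_k=2\delta^2z_k\quad(2\le k\le5),\qquad x_6=1-\sum_{k\le5}x_k .$$
Up to errors $O(\delta^2)$, we have
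$$w_1^+=\tfrac23+\tfrac23\delta,\qquad w_6^-=\tfrac13+\tfrac23\delta,\qquad w_k^\sigma=\frac{2\delta(1-b_k)}{L^\sigma}\quad(2\le k\le5). \tag{6}$$
Consequently, for fixed $\varepsilon$ and $\eta$, the feed stage has the following coordinates in either section:
$$X_{0k}=L^\sigma\delta\,\nu_k+O(\delta^2)\quad(k\in\mathcal K),\qquad X_{0\circ}=1-O(\delta). \tag{7}$$
They are positive for small $\delta$. The *reference profile* is
$$X_{ik}=\frac{X_{0k}\,\zeta_k^{\sigma i}}{\sum_lX_{0l}\,\zeta_l^{\sigma i}}. \tag{8}$$
By (5), it carries no flux of any component other than $*$.

**Lemma 4.** *Fix the parameters and a finite set of stages around the feed. There are conventional columns with the above flows that have steady states arbitrarily close to (8) on these stages.*

**Proof.** Take sections with $\ell$ stages beyond the feed, and hold the feed-stage composition fixed. By Brouwer's theorem, each section has a steady state. Its compositions and its product flux $p^\sigma$ are positive. With the feed $f_n=p^++p^-$, these states form a steady state of the whole column.

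Put $e_k=p_k/(Lw_k)>0$ for $k\ne*$, and $e_*=-\sum_{k\ne*}e_k$. By (5),
$$X_{i+1}=Y(X_i)-e\quad(\sigma=+),\qquad Y(X_{i+1})=X_i-e\quad(\sigma=-).$$
In both cases, induction gives $X_{i*}>0$ and
$$0\le \frac{X_{ik}}{X_{i*}}\le\frac{X_{0k}}{X_{0*}}\Big(\frac{\zeta_k}{\zeta_*}\Big)^{\sigma i},\qquad k\neq *.$$
The right-hand side tends to zero as $i\to\infty$. Hence the product becomes pure, and $e\to0$, as $\ell\to\infty$. The recursions then give convergence to (8) on each fixed stage. ∎

### 4.3. The core

We now place $r=r^\sigma$ holdups in section $\sigma$, at stages $i_m=\lceil s_m/\delta\rceil$, where $s_0=0$.

- In the rectifying section, $r=1$, and
$$s_1=8\log(1/\varepsilon),\qquad H_1=h\varepsilon^3,\qquad s_2=12\log(1/\eta).$$
- In the stripping section, $r=3$, and
$$e^{-\beta s_m}=1-\frac m4,\quad H_m=(4-m)\beta\quad(m=1,2,3),\qquad s_4=\frac3\beta\log(1/\eta).$$

The *core* consists of the stages $i<i_{r+1}$ of both sections. Give the feed stage the holdup $\sqrt\delta$, and stage $i_m$ the holdup $L^\sigma\delta H_m$ for $1\le m\le r$. Give all other core stages zero holdup, and call the resulting operator $M_{\rm c}(h)$. Let $A_{\rm c}$ be the principal block of the Jacobian on the core, evaluated at the reference profile.

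**Proposition 1.** *If first $\varepsilon$, then $\eta$, and then $\delta$ are chosen sufficiently small, the function $\det(\lambda M_{\rm c}(h)-A_{\rm c})$ crosses.*

**Proof.** See the Appendix. ∎

**Remark 1.** The terms of (4) have a simple meaning. The trace components $4$ and $5$ act as a double integrator in the rectifying section. The trace component $2$ acts as an integrator with two lags in the stripping section. If either term is deleted from (4), no zero remains in the open right half-plane.

### 4.4. Proof of Theorem 2

We use the Hopf theorem in its crossing-number form [3, 6]. Consider a smooth one-parameter family of vector fields with a common equilibrium. Suppose that the Jacobian is nonsingular at $h_0$ and has no imaginary eigenvalue for $h\ne h_0$ near $h_0$. Suppose also that, for some $\omega>0$, the number of eigenvalues near $\mathrm i\omega$ with positive real part, counted with algebraic multiplicity, differs on the two sides of $h_0$. Then non-constant periodic solutions exist for parameters arbitrarily close to $h_0$.

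*(i)* Fix parameters as in Proposition 1. By Lemma 4, there is a column extending beyond the core, with a steady state $x^*$ at which the core determinant still crosses. It continues to cross when the zero holdups are replaced by small positive ones.

Give the $K$ stages outside the core a common holdup $\Lambda$. As $\Lambda\to\infty$,
$$(\lambda\Lambda)^{-5K}\det(\lambda M(h)-A)$$
converges to the core determinant, uniformly on $\mathcal D\times\mathcal I$. Thus $\det(\lambda M(h)-A)$ crosses for large $\Lambda$. Taking $h=h_1$ proves (i).

*(ii)* It remains to arrange the nondegeneracy hypotheses of the Hopf theorem. For a real matrix $E$ with eigenvalues $\lambda_i$, let $\Pi(E)=\prod_{i\le k}(\lambda_i+\lambda_k)$. This is a polynomial in the entries of $E$. If $\Pi(E)\neq0$, then $E$ has no eigenvalue on the imaginary axis.

Multiply $L^-$, $V^-$ and $B$ by $\mu$, and replace the feed by $p^++\mu p^-$. For $\mu$ near $1$, the column is still conventional, $x^*$ is still a steady state, and $A=A^++\mu A^-$.

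Let $S^\pm$ be the Schur complement of $A^\pm$ on the feed stage. By Lemma 2, $S^+$ has negative real eigenvalues. The polynomial $\mu\mapsto\Pi(S^++\mu S^-)$ is therefore nonzero at $\mu=0$. Choose $\mu$ where it does not vanish, close enough to $1$ that crossing persists.

Consider, temporarily, the holdup $1$ on the feed stage and $t$ on all other stages. As $t\to0$, five eigenvalues of $M^{-1}A$ tend to those of $S^++\mu S^-$. By Lemma 2, the others, multiplied by $t$, tend to negative real numbers. Hence $\Pi(M^{-1}A)$ is a nonzero rational function of the holdups. In particular, $A$ is nonsingular.

Now return to $M(h)$, in which only one holdup depends on $h$. After a small change of the other holdups, $\Pi(M(h)^{-1}A)$ has only finitely many zeros in $\mathcal I$, and crossing persists. The number of eigenvalues in $\mathcal D$ with positive real part is positive at $h_1$ and zero at $h_2$. It must change at one of these finitely many values, and the Hopf theorem applies there. ∎

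## 5. Multiplicity of steady states

In this section, we show that uniqueness also fails once several feeds are allowed.

**Theorem 3.** *For every $K$, there is an ideal column with six stages and $2K+2$ components that has at least $K$ steady states.*

**Proof.** We parametrize steady states and show that distinct parameters can give the same flows.

Choose $\rho_0,\dots,\rho_6>0$ and put $\theta_j=\rho_j/\rho_{j-1}$. For a component of volatility $a$, impose $v_j=a\theta_jl_j$ on its vapor and liquid flows. Its balance equations are then linear. For a unit feed on stage $n$, and with $r_i=\rho_ia^{i-3}$, their solution is
$$r_jl_j=r_{j-1}v_j=\frac{\big(\sum_{i<\min(j,n)}r_i\big)\big(\sum_{i\ge\max(j,n)}r_i\big)}{\sum_ir_i}. \tag{9}$$
Let $L_j$ and $V_j$ be the sums of $l_j$ and $v_j$ over the components. The fractions $l_j/L_j$ form a steady state of (1) with these flows. For given flows, distinct $\theta$ give distinct states, because $\theta_j=V_j/(L_j\alpha^\top x_j)$.

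For $u\in\mathbb R$, $s,\tau>0$ and small $\varepsilon>0$, take
$$\rho=(1+\varepsilon u,\ 1,\ \varepsilon^2\tau,\ s,\ \varepsilon^2\tau,\ 1,\ 1+\varepsilon u).$$
Use one component of volatility $\varepsilon^4$, fed at rate $\varepsilon^{-5}$ on every stage. Use $K$ further components, independent of $\varepsilon$ and fed on stage $2$. For each of these $K+1$ components, add a mirror component with the reciprocal volatility and with feeds reflected by $j\mapsto7-j$.

By symmetry, $L_j=V_{7-j}$ is the sum of $l_j+v_{7-j}$ over the original $K+1$ components. In particular, $D=B$ is half of the total feed. The total balances then show that $L_1,L_2,L_3$ determine all the flows.

For the component of volatility $\varepsilon^4$, we have
$$l_j=j\varepsilon^{-5}-v_1+v_{j+1},\qquad v_j=j\theta_j\varepsilon^{-1}\big(1+O(\varepsilon^2)\big),$$
with $v_7=0$. By (9), the $K$ further components contribute $O(\varepsilon^{-2})$ to $L_2$. Their contributions to $L_1$ and $L_3$ have limits $\ell_1(s)$ and $\ell_3(s)$ as $\varepsilon\to0$. The map
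$$(u,s,\tau)\mapsto\Big(L_1-\varepsilon^{-5}-5\varepsilon^{-1},\ \ \varepsilon^3(L_2-2\varepsilon^{-5}),\ \ L_3-3\varepsilon^{-5}+\varepsilon^{-1}\Big)$$
therefore extends smoothly to $\varepsilon=0$, where it equals
$$\Big(7u+\ell_1(s),\ \ \frac{3s+5}{\tau},\ \ u+\ell_3(s)\Big). \tag{10}$$

Put $\Gamma=\ell_1-7\ell_3$. By (9), a unit feed of volatility $a$ contributes to $\Gamma$ the term
$$\frac1a+\frac{p}{p+p'+s}\Big(a-\frac1a-7-\frac{14p'}s\Big),\qquad p=a^{-3}+a^{-2},\quad p'=a^2+a^3 .$$
Take $a=(\Lambda m)^{\pm1/3}$ and $s=\Lambda t$, and let $\Lambda\to\infty$. After subtraction of $1/a$ and multiplication by a positive constant, this term converges to $\pm1/(t+m)$, locally in $C^1$ on $t>0$.

Use one component for each $m=1,\dots,K$. By partial fractions, we can choose the signs and the positive feed rates so that $\Gamma$, up to an additive constant, approximates
$$\prod_{m=1}^K\frac{t-m}{t+m}.$$
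For large $\Lambda$, the function $\Gamma$ thus takes the same value at $K$ points $s^{(m)}$, with nonzero derivative at each.

The map (10) takes the same value at the $K$ points $\big(-\ell_3(s^{(m)}),\,s^{(m)},\,3s^{(m)}+5\big)$, and its Jacobian is nonsingular there. By the implicit function theorem, these $K$ preimages persist for small $\varepsilon>0$. They give $K$ steady states of one column.

Finally, $L_j=\varepsilon^{-5}(j+o(1))$ and $\mathbf 1^\top f_j=\varepsilon^{-5}(2+o(1))$. Hence $q_j\to\frac12$, and the column is ideal. ∎

## 6. Conclusion

Constant relative volatilities and constant molar overflow guarantee global stability for a column fed at one end. They do not guarantee stability for the conventional two-section column, nor uniqueness for a column with several feeds.

The column of Theorem 2 is long, contains four close-boiling components, and has very unequal holdups. We have not determined whether its periodic solutions are attracting. Our proof also leaves open the least number of components for which a conventional column can be unstable, and whether instability can occur with equal tray holdups.

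## Appendix. Proof of Proposition 1

We rewrite the eigenvalue problem as a square linear system whose size does not depend on the parameters. We then let $\delta\to0$, $\eta\to0$ and $\varepsilon\to0$, in this order.

In the first two limits, we multiply unknowns and equations by nonzero constants so that the coefficients, and hence the determinants, converge uniformly on $\mathcal D\times\mathcal I$. In the third, we reduce the system to two equations whose determinant tends to $-2\chi_0$. Crossing depends only on the zero set and survives small perturbations, so Lemma 3 then proves the proposition.

### Step 0: a system of fixed size

Write the linearized flux of $X$ from stage $i$ to stage $i+1$ as $L^\sigma\delta J$. By (3) and (5),
$$\delta J=C_p(\xi_i-\xi_{i+1}),$$
where $p=X_{i+1}$ for $\sigma=+$ and $p=X_i$ for $\sigma=-$. Equivalently, $\mathbf 1^\top J=0$ and $\xi_i-\xi_{i+1}-\delta J/p$ is a multiple of $\mathbf 1$.

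Between $i_m$ and $i_{m+1}$, the flux has a constant value $J^m$. Let $R^m$ be the sum of $\delta/p$ over this segment. Put $\xi^m=\xi_{i_m}$, with $\xi^{r+1}=0$. Introducing scalars $\tau^m$, we obtain in each section
$$\xi_k^m-\xi_k^{m+1}=\tau^m+R_k^mJ_k^m,\qquad \sum_kJ_k^m=0\qquad(0\le m\le r), \tag{A1}$$
$$\lambda H_mX_{i_mk}\,\xi_k^m=J_k^{m-1}-J_k^m\qquad(1\le m\le r). \tag{A2}$$

The feed stage contributes five unknowns. Four are $\xi_2^0,\dots,\xi_5^0$, which are common to both sections. The fifth is $\pi$, where $\delta\pi$ is the perturbation of $x_1$. The five remaining equations are the feed-stage balances of components $1,\dots,5$.

Since $\lambda\ne0$, summing (A2) over $k$ gives $X_{i_m}^\top\xi^m=0$. The perturbations on stages without holdup are recovered uniquely from $\xi^m$ and $J^m$. If all $\xi^m$ vanish, (A1) forces $J^m=0$ and $\tau^m=0$. Hence this square system is singular exactly when $\lambda M_{\rm c}(h)-A_{\rm c}$ is.

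### Step 1: the limit $\delta\to0$

We have $\zeta_k^{\sigma i}=e^{\delta b_ki}$ for $k\in\mathcal K$, and $\zeta_\circ^{\sigma i}=2^{-i}$. Put
$$U_k(s)=\frac{\nu_ke^{b_ks}}{\sum_{l\in\mathcal K}\nu_le^{b_ls}}.$$
By (7) and (8), for $k\in\mathcal K$,
$$X_{i_mk}\to U_k(s_m)\quad(m\ge1),\qquad R_k^m\to\int_{s_m}^{s_{m+1}}\frac{ds}{U_k(s)}+\frac{\mathbb 1_{m=0}}{\nu_k}. \tag{A3}$$
The last term is the contribution of component $\circ$ to the normalization in (8). It is $\sum_{i\ge1}2^{-i}/\nu_k$ for $\sigma=+$, and $\sum_{i\ge0}2^{-i}/(2\nu_k)$ for $\sigma=-$.

For component $\circ$, rescale by $J_\circ^m=\delta\tilde J^m$ and, for $m\geq1$, by $X_{i_m\circ}\xi_\circ^m=\delta\tilde\xi^m$. The quantities $X_{i_{m+1}\circ}/X_{i_m\circ}$ and $1/(R_\circ^mX_{i_m\circ})$ are exponentially small in $1/\delta$, while $R_\circ^mX_{i_{m+1}\circ}=O(\delta)$.

Multiply the equation for $\circ$ in (A1) by $X_{i_{m+1}\circ}/\delta$ if $m<r$, and by $1/(\delta R_\circ^r)$ if $m=r$. The limits are $\tilde\xi^{m+1}=0$ and $\tilde J^r=0$, respectively. By (A2), all $\tilde J^m$ then vanish. Thus component $\circ$ drops out, and (A1)–(A2) hold on $\mathcal K$ with the coefficients (A3).

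Now consider the feed stage. By (5) and (6), the flux of component $1$ into either section is $O(\delta^2)$ in the rescaled unknowns. For the stripping section, this holds because that flux is minus the sum of the other five. The storage term is $\lambda\delta^{3/2}\pi$, so the balance of component $1$ tends to $\lambda\pi=0$.

For $2\le k\le5$, the storage term is $O(\delta^{5/2})$. After division by $2\delta^2$, these balances tend to
$$(1-a_k)J_k^{+,0}+(1+a_k)J_k^{-,0}=0. \tag{A4}$$
Finally, $\xi_*^0$ is a linear function of the feed unknowns. By (6) and (7), it is given in the limit by $\sum_{k\in\mathcal K}\nu_k\xi_k^0=-\frac32\sigma\pi$. As $\pi=0$, both sections satisfy
$$\sum_{k\in\mathcal K}\nu_k\xi_k^0=0. \tag{A5}$$

### Step 2: the limit $\eta\to0$

Use the unknowns $v_k^m=\nu_k\xi_k^m$. At the feed,
$$(1-a_k)v_k^{+,0}=(1+a_k)v_k^{-,0},\qquad 2\le k\le5. \tag{A6}$$
We have $\nu_3\to1$, and all other $\nu_k$ tend to zero. For $m<r$, multiply the $k$th equation of (A1) by $\nu_k$. For $k=3$, the limit only determines $\tau^m$. For $k\ne3$, it is
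$$v_k^m-v_k^{m+1}=\rho_k^mJ_k^m,\qquad \rho_k^m=\int_{s_m}^{s_{m+1}}e^{-b_ks}\,ds+\mathbb 1_{m=0}. \tag{A7}$$
Equation (A2) tends to
$$\lambda H_me^{b_ks_m}v_k^m=J_k^{m-1}-J_k^m. \tag{A8}$$
These are the equations of an RC ladder [5], with resistances $\rho_k^m$ and capacitances $H_me^{b_ks_m}$.

On the last segment, put $\tilde\tau=\nu_d\tau^r$, where $d=5$ for $\sigma=+$ and $d=2$ for $\sigma=-$. Equation (A1) reads
$$J_k^r=\frac{v_k^r}{\nu_kR_k^r}-\frac{\tilde\tau}{\nu_dR_k^r},\qquad \nu_kR_k^r=\int_{s_r}^{s_{r+1}}\sum_{l\in\mathcal K}\nu_le^{(b_l-b_k)s}\,ds .$$
Terms of the integrand containing $\nu_*=e^{-1/\eta}$ are negligible. In both sections, $\nu_*R_*^r\to e^{-s_r}$ and $\nu_dR_*^r\to\infty$, so that
$$J_*^r=e^{s_r}v_*^r. \tag{A9}$$

For $\sigma=+$, we have $\nu_4=\eta$, $\nu_5=\eta^2/2$ and $e^{s_2/4}=\eta^{-3}$. Therefore
$$\nu_5R_5^1\to2\varepsilon^4,\qquad \nu_5R_4^1\to1,\qquad \nu_4R_4^1\to\infty .$$
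For $k=2,3$, both $\nu_kR_k^1$ and $\nu_5R_k^1$ tend to infinity. The limit gives $\tilde\tau=-J_4^1$ and
$$J_2^1=J_3^1=0,\qquad v_5^1+J_4^1=2\varepsilon^4J_5^1,\qquad J_4^1+J_5^1+J_*^1=0. \tag{A10}$$

For $\sigma=-$, we have $\nu_2=\eta$ and $e^{\beta s_4}=\eta^{-3}$. Therefore $\nu_2R_2^3\to1/(4\beta)$. For $k=3,4,5$, both $\nu_kR_k^3$ and $\nu_2R_k^3$ tend to infinity. The equation for $k=2$ only determines $\tilde\tau$, and we obtain
$$J_3^3=J_4^3=J_5^3=0,\qquad J_2^3=-J_*^3. \tag{A11}$$

### Step 3: the limit $\varepsilon\to0$

Let $I^\sigma=J_*^r$ in section $\sigma$. For small $\varepsilon$, we solve for all the other unknowns in terms of $I^+$ and $I^-$. All estimates are uniform on $\mathcal D\times\mathcal I$.

*The components $*$.* Put $u_m=e^{s_m}v_*^m$. By (A7)–(A9), we have $u_r=I^\sigma$ and $J_*^{m-1}=J_*^m+O(\varepsilon^2)u_m$. Moreover, $u_m-\mathbb 1_{m=0}J_*^0$ is a convex combination of $u_{m+1}$ and $J_*^m$. Hence
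$$J_*^0=I^\sigma\big(1+O(\varepsilon^2)\big),\qquad v_*^0=2I^\sigma\big(1+O(\varepsilon^2)\big). \tag{A12}$$

*Components $4$ and $5$.* In the stripping section, their outermost currents vanish and their capacitances are $O(\varepsilon^2)$. The product of any resistance with a capacitance farther from the feed is also $O(\varepsilon^2)$. Solving inward gives $J_k^{-,0}=O(\varepsilon^2)v_k^{-,0}$. By (A4) and (A6), it follows that $J_k^{+,0}=O(\varepsilon^2)v_k^{+,0}$.

In the rectifying section, $\rho_k^0\le5$, so $v_k^1=v_k^0(1+O(\varepsilon^2))$. The capacitances there are $h\varepsilon$ and $h/\varepsilon$, and (A8) gives
$$J_4^1=-\big(\lambda h\varepsilon+O(\varepsilon^2)\big)v_4^1,\qquad J_5^1=-\big(\lambda h/\varepsilon+O(\varepsilon^2)\big)v_5^1 .$$
By (A10), we have $J_4^1=-v_5^1(1+O(\varepsilon^3))$ and $I^+=(\lambda h/\varepsilon)\,v_5^1(1+O(\varepsilon))$. Thus
$$v_5^{+,0}=O(\varepsilon)I^+,\qquad v_4^{+,0}=\frac{I^+}{h^2\lambda^2}\big(1+O(\varepsilon)\big). \tag{A13}$$

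*Component $2$.* In the rectifying section, its outermost current vanishes, its capacitance is $O(\varepsilon^3)$, and its resistance is $O(\log(1/\varepsilon))$. Put $u=\beta v_2^{-,0}$. By (A4) and (A6), both currents $J_2^{\pm,0}$ are $O(\varepsilon)u$.

In the stripping section, the three capacitances equal $4\beta$. The resistances are $\rho_2^1=\rho_2^2=1/(4\beta)$ and $\rho_2^0=1+1/(4\beta)$. Solving outward gives, up to errors $O(\varepsilon)u$,
$$\beta v_2^1=u,\qquad \beta v_2^2=(1+\lambda)u,\qquad \beta v_2^3=(1+3\lambda+\lambda^2)u .$$
Summing (A8) and using (A11), we find
$$I^-=\big(Q(\lambda)+O(\varepsilon)\big)u,\qquad Q(\lambda)=4\lambda(\lambda+1)(\lambda+3). \tag{A14}$$
The polynomial $Q$ does not vanish on $\mathcal D$.

*Component $3$.* Its currents are determined by $\sum_kJ_k^m=0$. The values $v_3^m$ are then determined by (A5) and (A8).

Two equations remain, namely (A4) and (A6) for $k=3$. The currents of components $2$, $4$ and $5$ at the feed are $O(\varepsilon)(|I^+|+|I^-|)$. Hence the first equation tends to
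$$I^++I^-=0 .$$
By (A5), and by (A6) for $k\neq3$, the second equation is
$$v_*^{+,0}-v_*^{-,0}+\tfrac25v_4^{+,0}+\tfrac23v_5^{+,0}-\frac{2u}{1+\beta}=0 .$$
By (A12)–(A14), it tends to
$$\Big(2+\frac{2}{5h^2\lambda^2}\Big)I^+-\Big(2+\frac2{Q(\lambda)}\Big)I^-=0 .$$
The determinant of these two limiting equations is $-2\chi_0(\lambda,h)$, as required. ∎
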